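\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bL}{\mathbb L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gb}{\overline{\Gamma}_k}
\newcommand{\Sb}{\overline{\mathcal S}}

\title[Modified Gursky-Streets equation]{The sharp range of solvability for the modified Gursky-Streets equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 35J60, 35J70}

\begin{document}

\begin{abstract}
We show that the modified Gursky-Streets equation is smoothly solvable for all admissible data if and only if either $\gamma>0$, or $2sk\le rn$ and $(k-1)r\ge0$. In this range we prove uniform $C^{1,1}$ estimates, and uniqueness for the degenerate equation. Outside it, every background carries smooth boundary data for which no viscosity solution with small right hand side is $C^1$. In particular, the restriction $2k\le n$ for the Gursky-Streets equation cannot be removed.
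\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold of dimension $n\ge3$, and let $1\le k\le n$. The subject of this paper is the modified Gursky-Streets equation
\begin{equation}\label{eq}
u_{tt}\sigma_k\big(W[u]\big)-\sigma_k^{ij}\big(W[u]\big)u_{ti}u_{tj}=\psi(x,t)\quad\text{on }M\times[0,1]
\end{equation}
with Dirichlet data
\begin{equation}\label{bc}
u(\cdot,0)=u_0,\qquad u(\cdot,1)=u_1 .
\end{equation}
Here $\psi\ge0$, and for constants $\gamma\ge0$, $r,s\in\mathbb R$ and a smooth symmetric tensor $A$ on $M$,
\[
W[u]=\nabla^2u+s\,du\otimes du+\Big(\gamma\Delta u-\frac r2|\nabla u|^2\Big)g+A .
\]
The operators $d,\nabla,\Delta$ act on $M$ only, and tensors are written as matrices in orthonormal frames. As usual, $\sigma_k$ is the $k$th elementary symmetric function of the eigenvalues, $\sigma_k^{ij}=\partial\sigma_k/\partial W_{ij}$, and $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. A function $v$ on $M$ is \emph{admissible} if $W[v]\in\Gamma_k$ everywhere. Throughout, $A\in\Gamma_k$, and $u_0,u_1$ are smooth and admissible.

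The left hand side of \eqref{eq} is a polynomial $F_k$ in the entries of
\[
R[u]=\begin{pmatrix}u_{tt}&du_t\\ du_t&W[u]\end{pmatrix}.
\]
Let $\cS$ be the set of symmetric matrices of order $n+1$ whose lower right block is in $\Gamma_k$ and for which $F_k>0$. A $C^2$ function on $M\times[0,1]$ is \emph{admissible} if $R[u]\in\cS$ everywhere.

When $\gamma=0$, $r=s=1$ and $A$ is the Schouten tensor of $g$, the tensor $W[u]$ is the Schouten tensor of $e^{-2u}g$. Equation \eqref{eq} with $\psi=0$ is then the geodesic equation that Gursky and Streets \cite{GS} used to prove uniqueness for the $\sigma_2$-Yamabe problem in dimension four. He \cite{He} obtained uniform $C^{1,1}$ estimates for $k=2$, $n\ge4$. He, Xu and Zhang \cite{HXZ} proved that $F_k^{1/(k+1)}$ is concave for every $k$, but needed $2k\le n$ to solve the equation. For $k=1$, $\gamma=0$ and $2s\le rn$, a case which contains Donaldson's equation for volume forms, the problem was solved by Chen and He \cite{CH}, and the full Hessian bound is due to Chu \cite{Chu}. The general equation was introduced by Huang, Sui and Xie \cite{HSX}. They solved it when $\gamma>0$, and when $r>0$ and $2sk\le rn$, and they found Lipschitz viscosity solutions whenever $r\ne0$. More recently, $C^{1,1}$ geodesics for complex Hessian operators were constructed by Jin \cite{Jin} and by Ghosh, Jin, Wang and Xu \cite{GJWX}.

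These results leave open whether the restrictions on the parameters come from the method or from the equation. We prove that the exact condition is
\begin{equation}\label{cond}
\text{(i) }\gamma>0,\qquad\text{or}\qquad\text{(ii) }2sk\le rn\ \text{ and }\ (k-1)r\ge0 .
\end{equation}
Set $m=\max\{k,2\}$. Our first result is the sufficiency.

\begin{thm}\label{T1}
Assume \eqref{cond}. For every smooth $\psi>0$, problem \eqref{eq}--\eqref{bc} has a unique smooth admissible solution, and
\[
\|u\|_{C^2(M\times[0,1])}\le C,
\]
where $C$ depends on $\psi$ only through an upper bound for $\|\psi^{1/m}\|_{C^2(M\times[0,1])}$. If {\rm(ii)} holds and $u_0,u_1$ are admissible for $\gamma=0$, then $C$ stays bounded as $\gamma\to0^+$.
\end{thm}

The range not covered by \cite{CH,Chu,HSX} is $\gamma=r=0$, $s\le0$, $k\ge2$. It includes the basic case $W[u]=\nabla^2u+A$, where neither $\gamma$ nor $r$ provides a term to absorb the curvature of $M$. The dependence on $\psi$ also improves on \cite{HXZ,HSX}, whose second order estimates involve derivatives of $\ln\psi$. For $k=n$ our exponent is that of Guan, Trudinger and Wang \cite{GTW} for the Monge-Amp\`ere equation in $n+1$ variables.

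Our main result is the necessity of \eqref{cond}. Viscosity solutions are defined in Definition \ref{visc}; they include all admissible $C^2$ solutions.

\begin{thm}\label{T2}
Assume that \eqref{cond} fails. For every $(M,g)$ and $A\in\Gamma_k$ there exist $\epsilon_0>0$ and smooth admissible $u_0,u_1$ with the following property. If $\psi$ is continuous and $0\le\psi\le\epsilon_0$, then no viscosity solution of \eqref{eq}--\eqref{bc} belongs to $C^1(M\times(0,1))$. The data $u_0,u_1$ can be taken arbitrarily small in $C^1(M)$.
\end{thm}

For instance, the negative Schouten tensor has $\gamma=0$ and $r=s=-1$, so smooth solvability fails for it for every $k$. The proof also shows that, when $\gamma=0$, condition \eqref{cond} holds exactly when the admissible functions on $M$ form a convex set. We make no claim about a fixed large $\psi$ outside the range \eqref{cond}.

For the degenerate equation we obtain the following.

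\begin{thm}\label{T3}
Let $\psi\ge0$ with $\psi^{1/m}\in C^{1,1}(M\times[0,1])$.
\begin{enumerate}
\item If \eqref{cond} holds, then \eqref{eq}--\eqref{bc} has exactly one viscosity solution. It lies in $C^{1,1}(M\times[0,1])$, and it is the only $C^{1,1}$ function with these boundary values that satisfies $R[u]\in\Sb$ and \eqref{eq} almost everywhere.
\item If $r>0$, then \eqref{eq}--\eqref{bc} has exactly one viscosity solution, and it is Lipschitz.
\end{enumerate}
\end{thm}

The Lipschitz solution in (2) is the one found in \cite{HSX}. Uniqueness was proved there for $\psi=0$, among $C^{1,1}$ solutions, when $2sk\le rn$, $r\ge0$ and $r+\gamma>0$. Taking $\gamma=0$ and $r=s=1$ in Theorems \ref{T2} and \ref{T3}, we obtain the following picture for the original equation.

\begin{cor}
Suppose that the Schouten tensor of $g$ lies in $\Gamma_k$. Any two smooth admissible functions are joined by a unique viscosity solution of the homogeneous Gursky-Streets equation, and this solution is Lipschitz. If $2k\le n$ it is always $C^{1,1}$. If $2k>n$ there are endpoints for which it is not $C^1$. In particular, this happens on the round sphere.
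\end{cor}

The obstruction behind Theorem \ref{T2} is a minimum principle of Kiselman type \cite{Kis}: if $\gamma=0$ and $u$ is a $C^1$ subsolution, then $\min_tu$ is weakly admissible. Related minimum principles, and their link with geodesics, appear in \cite{DR,RWN}. We choose boundary data that force $\min_tu$ to lie close to the midpoint of two admissible functions, at a place where this midpoint is not admissible. The mechanism resembles Loeper's obstruction in optimal transport \cite{Loe}.

For the Hessian bound in Theorem \ref{T1} we use the weight $u-tu_t$. This is the value of the partial Legendre transform in $t$, which is the main tool of \cite{Jin,GJWX} for a differently regularized equation. We combine it with a splitting of indices in the style of Chou and Wang \cite{CW}.

Section 2 contains the algebraic facts and the bounds for $u$ and $u_t$. The gradient is estimated in Section 3, and the second derivatives in Sections 4 and 5. Sections 6 and 7 complete the proofs of Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} is proved in Section 8, which does not use Sections 3--7.

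\section{Preliminary estimates}

We write $D$ for the covariant derivative of $g+dt^2$, and a dot for the trace pairing of matrices. Set
\[
Z(p)=\frac r2|p|^2g-s\,p\otimes p,\qquad\text{so that}\qquad W[u]=\nabla^2u+\gamma\Delta u\,g-Z(du)+A .
\]
For a unit covector $p$ we have $\sigma_j(Z(p))=\binom nj(\frac r2)^{j-1}(\frac r2-\frac{sj}n)$. Hence (ii) in \eqref{cond} gives $Z(p)\in\Gb$. So whenever \eqref{cond} holds we can fix $\beta\ge1$, with $\beta=1$ in case (ii), such that
\begin{equation}\label{beta}
Z(p)+\beta\gamma|p|^2g\in\Gb\quad\text{for all }p .
\end{equation}

We need the following result; see \cite[Lemma 2.5]{GS} and \cite[Sections 2 and 3]{HXZ}.

\begin{prop}\label{cone}
A matrix $R=\left(\begin{smallmatrix}\rho&y\\y&W\end{smallmatrix}\right)$ lies in $\cS$ if and only if $\rho>0$ and $W-\rho^{-1}y\otimes y\in\Gamma_k$. In that case $F_k(R)=\rho\,\sigma_k(W-\rho^{-1}y\otimes y)$. The set $\cS$ is an open convex cone, and $F_k^{1/(k+1)}$ is concave on it.
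\end{prop}

Thus $F_k$ vanishes on $\partial\cS$, and $F_k^{1/(k+1)}$ is superadditive on $\Sb$. The cone $\Sb$ contains the nonnegative matrices and all $\operatorname{diag}(0,Y)$ with $Y\in\Gb$.

\begin{defn}\label{visc}
Let $u$ be continuous on $M\times[0,1]$. It is a \emph{viscosity subsolution} if $R[\varphi]\in\Sb$ and $F_k(R[\varphi])\ge\psi$ at every interior point where a $C^2$ function $\varphi$ touches $u$ from above. It is a \emph{viscosity supersolution} if $R[\varphi]\notin\Sb$ or $F_k(R[\varphi])\le\psi$ at every interior point where $\varphi$ touches $u$ from below. A \emph{viscosity solution} of \eqref{eq}--\eqref{bc} is both, and satisfies \eqref{bc}.
\end{defn}

Admissible $C^2$ solutions are viscosity solutions, by the monotonicity of $F_k$. The definition gives at once the following comparison statement.
\begin{equation}\label{comp}
\begin{gathered}
\text{If $u$ is a supersolution, $v$ is admissible, $F_k(R[v])>\psi$,}\\
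\text{and $v\le u$ at $t=0,1$, then $v\le u$.}
\end{gathered}
\end{equation}

\subsection{Estimates for $u$ and $u_t$}

\begin{prop}\label{C0}
For any values of the parameters and any continuous $\psi\ge0$, a viscosity solution of \eqref{eq}--\eqref{bc} is convex in $t$. Moreover $|u|+|u_t|\le C$, where $C$ depends only on $\sup|u_j|$, $\min\sigma_k(W[u_j])$ and $\sup\psi$.
\end{prop}

\begin{proof}
Suppose that $u(x_0,\cdot)$ is not convex. Then there is a strictly concave quadratic $\ell(t)$ such that, on some subinterval, the maximum of $u(x_0,\cdot)-\ell$ exceeds its values at the endpoints. For small $\epsilon$, the function $u-\ell-\operatorname{dist}(x,x_0)^2/\epsilon$ then has an interior local maximum. This is impossible, because $R[\varphi]\in\Sb$ implies $\varphi_{tt}\ge0$.

Hence $u\le(1-t)u_0+tu_1$. Let $L=\sup|u_1-u_0|$, and choose $K$ with $2K\sigma_k(W[u_j])>\sup\psi$ for $j=0,1$. By \eqref{comp},
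\[
u\ge u_0-Lt-Kt(1-t),\qquad u\ge u_1-L(1-t)-Kt(1-t).
\]
These inequalities bound the slopes at $t=0,1$, and convexity bounds all other slopes.
\end{proof}

\subsection{The linearized operator}

From here to the end of Section 5, $\psi>0$ is smooth, $h=\psi^{1/m}$, and $u$ is a smooth admissible solution. Fix $c_0>0$ such that $A-c_0g$ and $W[u_j]-c_0g$ lie in $\Gamma_k$. Positive constants $c,C$ depend only on $M,g,A,k,r,s,c_0$ and on upper bounds for $\gamma$, $\beta$, $\|u_j\|_{C^3}$ and $\|h\|_{C^2}$.

Since $h\ge0$ and $M$ is closed, Taylor's formula along geodesics gives $|\nabla h|^2\le Ch$. As $2m\ge k+1$, it follows that
\begin{equation}\label{psi}
|\nabla\ln\psi|\le C\psi^{-\frac1{k+1}},\qquad |D\ln\psi|+|\nabla^2\ln\psi|\le C/h .
\end{equation}

Write $W=W[u]$ and put
\[
a=\frac{\nabla u_t}{u_{tt}},\quad B=W-u_{tt}\,a\otimes a,\quad G^{ij}=\frac{\sigma_k^{ij}(B)}{\sigma_k(B)},\quad \cG=\sum_iG^{ii},\quad X_i=e_i-a_i\partial_t .
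\]
Then $B\in\Gamma_k$, $u_{tt}\sigma_k(B)=\psi$ and $X_iu_t=0$. When $B$ is diagonal, we denote its entries by $\mu_i$ and set $G_i=G^{ii}$.

For a symmetric tensor $P$ on $M\times[0,1]$, let $p_{00}=P(\partial_t,\partial_t)$, $p_i=P(X_i,\partial_t)$ and $p_{ij}=P(X_i,X_j)$. In the basis $\partial_t,X_1,\dots,X_n$ the tensor $R=R[u]$ is $\operatorname{diag}(u_{tt},B)$. This change of basis preserves the Schur complement of the $tt$ entry. Therefore
\[
\ln F_k(R+\epsilon P)=\ln(u_{tt}+\epsilon p_{00})+\ln\sigma_k\Big(B_{ij}+\epsilon p_{ij}-\frac{\epsilon^2p_ip_j}{u_{tt}+\epsilon p_{00}}\Big).
\]
The first derivative at $\epsilon=0$ is $p_{00}/u_{tt}+G^{ij}p_{ij}$. Denote the second derivative by $-\cC(P)$. When $B$ is diagonal, the concavity of $\sigma_k^{1/k}$ gives
\begin{equation}\label{conc}
\cC(P)\ge\frac2{u_{tt}}\sum_iG_ip_i^2+\frac1k\big(G^{ij}p_{ij}\big)^2+\sum_{i\ne j}\kappa_{ij}p_{ij}^2 .
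\end{equation}
Here $\kappa_{ij}=\sigma_{k-2}(\mu|ij)/\sigma_k(\mu)\ge0$, with $\kappa_{ij}=0$ if $k=1$, and $\kappa_{ij}(\mu_j-\mu_i)=G_i-G_j$.

The linearization of $\ln F_k(R[u])$ and its symbol are
\begin{align*}
\bL v&=\frac{v_{tt}}{u_{tt}}+G^{ij}D^2v(X_i,X_j)+\gamma\cG\Delta v+2sG^{ij}u_iv_j-r\cG\langle\nabla u,\nabla v\rangle,\\
Q(Dv)&=\frac{v_t^2}{u_{tt}}+G^{ij}(X_iv)(X_jv)+\gamma\cG|\nabla v|^2 .
\end{align*}
We let $\bL$ act on tensors by covariant differentiation, and $Du_l$ stands for the $l$th component of $D\nabla u$. Note that $\bL(t^2)=2Q(dt)$ and $Q(dt)=u_{tt}^{-1}+G(a,a)$.

G\aa rding's inequality says that $G\cdot Y\ge0$ for $Y\in\Gb$. Hence $G\cdot A\ge c_0\cG$, and under \eqref{beta},
\begin{equation}\label{GZ}
G\cdot Z(p)\ge-\beta\gamma\cG|p|^2 .
\end{equation}
Using $G\cdot B=k$, and differentiating the equation once, we find
\begin{equation}\label{first}
\begin{gathered}
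\bL u=k+1-G\cdot\big(A+Z(du)\big),\qquad \bL u_t=\psi_t/\psi,\\
\big|\bL\nabla u-\nabla\ln\psi\big|\le C\cG(1+|\nabla u|).
\end{gathered}
\end{equation}

\begin{lemma}\label{alg}
We have
\[
\cG\ge c\Big(\frac{u_{tt}}\psi\Big)^{1/k},\qquad Q(dt)\,\cG^k\ge\frac c\psi,\qquad Q(dt)\,\cG^{k-1}\ge c\,\frac{\sigma_1(W)}\psi .
\]
Moreover, in any orthonormal frame, $B_{11}\le0$ implies $G^{11}\ge\cG/n$.
\end{lemma}

\begin{proof}
We have $\cG=(n-k+1)\sigma_{k-1}(B)/\sigma_k(B)$. The Newton-Maclaurin inequalities give $\cG^k\ge c/\sigma_k(B)$ and $\cG^{k-1}\ge c\,\sigma_1(B)/\sigma_k(B)$. The first two claims follow.

For $2\le j\le k$, Newton's inequality gives
\[
\sigma_{j-1}(\mu|i)\sigma_{j-1}(\mu)-\sigma_{j-2}(\mu|i)\sigma_j(\mu)=\sigma_{j-1}(\mu|i)^2-\sigma_{j-2}(\mu|i)\sigma_j(\mu|i)\ge0 .
\]
So $\sigma_{j-1}(\mu|i)/\sigma_j(\mu)$ is nondecreasing in $j$, and $G\ge I/\sigma_1(B)$. Consequently $Q(dt)\ge\sigma_1(W)/(u_{tt}\sigma_1(B))$, which proves the third claim.

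Finally, let $B'$ be $B$ with its first row and column removed. By concavity and monotonicity,
\[
\sigma_{k-1}(B)\le\sigma_{k-1}(\operatorname{diag}(B_{11},B'))\le\sigma_{k-1}(B')=\sigma_k^{11}(B).\qedhere
\]
\end{proof}

\section{Gradient estimate}

\begin{thm}\label{grad}
If $r\ne0$ or \eqref{cond} holds, then $|\nabla u|\le C$. When $r\ne0$, the constant does not depend on $\beta$.
\end{thm}

\begin{proof}
Let $|\kappa|=8(|s|+1)$, with $\kappa<0$ if $r>0$ and $\kappa>0$ if $r\le0$. Let $\phi=\epsilon e^{\kappa u}$, with primes denoting derivatives in $u$. By Proposition \ref{C0} we can fix $\epsilon>0$ so small that $4\phi'^2\le\phi''$ and $\phi''u_t^2\le1/8$. Consider
\[
\ln|\nabla u|+\phi+t^2/8 .
\]
We may assume that its maximum is attained at an interior point where $|\nabla u|$ is large. Take $e_1=\nabla u/|\nabla u|$ there. By \eqref{first} and \eqref{psi},
\[
\bL\ln|\nabla u|\ge\frac1{|\nabla u|^2}\sum_{l\ge2}Q(Du_l)-Q(D\ln|\nabla u|)-C\big(\cG+\psi^{-\frac1{k+1}}\big).
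\]
The critical point equation gives $Q(D\ln|\nabla u|)\le2\phi'^2Q(Du)+\frac18Q(dt)$. Also $Q(Du)\ge\frac12Q(du)-u_t^2Q(dt)$, and by the choice of $\kappa$,
\[
\phi'\bL u\ge\tfrac12|r\phi'|\,|\nabla u|^2\cG-\tfrac18\phi''Q(du)-C(1+\cG).
\]
Since $\bL\phi=\phi'\bL u+\phi''Q(Du)$, the maximum principle yields
\begin{equation}\label{g1}
Q(dt)+Q(du)+|r|\,|\nabla u|^2\cG+\frac1{|\nabla u|^2}\sum_{l\ge2}Q(Du_l)\le C\big(\cG+\psi^{-\frac1{k+1}}\big).
\end{equation}

We claim that the left hand side is at least $c|\nabla u|^2\cG$. This is clear if $r\ne0$. If $r=0$ and $s>0$, then \eqref{beta} gives $n\beta\gamma\ge s$, and we use $Q(du)\ge\gamma\cG|\nabla u|^2$.

Now let $r=0$ and $s\le0$. We argue as in \cite{CW}. The critical point equation gives $u_{11}=-\phi'|\nabla u|^2\le-c|\nabla u|^2$. If $W_{11}\le0$, then $B_{11}\le0$, and Lemma \ref{alg} gives $Q(du)\ge|\nabla u|^2\cG/n$. If $W_{11}>0$, then $\gamma\Delta u\ge c|\nabla u|^2$. Hence $\gamma>0$ and $\sum_{l\ge2}u_{ll}\ge c|\nabla u|^2/\gamma$, so that
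\[
\sum_{l\ge2}Q(Du_l)\ge\gamma\cG\sum_{l\ge2}u_{ll}^2\ge c\,\cG|\nabla u|^4 .
\]
This proves the claim.

By Lemma \ref{alg} and the arithmetic-geometric mean inequality,
\[
Q(dt)+|\nabla u|^2\cG\ge c|\nabla u|^{\frac{2k}{k+1}}\big(\cG+\psi^{-\frac1{k+1}}\big).
\]
Together with \eqref{g1}, this bounds $|\nabla u|$ at the maximum point, and hence everywhere.
\end{proof}

\section{Second order boundary estimate}

In this section and the next we assume \eqref{cond}. We first construct a subsolution. Let
\[
v=\beta^{-1}\ln\big((1-t)e^{\beta u_0}+te^{\beta u_1}\big),\qquad\theta=te^{\beta(u_1-v)},\qquad q=d(u_1-u_0).
\]
A direct computation gives
\[
W[v]=(1-\theta)W[u_0]+\theta W[u_1]+\theta(1-\theta)\big(Z(q)+\beta\gamma|q|^2g+\beta q\otimes q\big).
\]
By \eqref{beta}, $W[v]-c_0g\in\Gamma_k$. For $K$ large, $\underline u=v+Kt(t-1)$ therefore satisfies \eqref{bc} and
\begin{equation}\label{sub}
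R[\underline u]-\tfrac{c_0}2I\in\cS,\qquad F_k\big(R[\underline u]-\tfrac{c_0}2I\big)>\sup\psi .
\end{equation}
By \eqref{comp}, $z=\underline u-u\le0$. Set
\[
b=\beta^{-1}(e^{\beta z}-1),\qquad\cT=Q(dt)+\cG .
\]

\begin{lemma}\label{barrier}
We have $-Ct(1-t)\le b\le0$, $|b_t|\le C$ and $\bL b\ge c\cT$.
\end{lemma}

\begin{proof}
The bounds on $b$ and $b_t$ follow from Proposition \ref{C0}. Let $\mathbf G$ be the derivative of $\ln F_k$ at $R[u]$. Then $\operatorname{tr}\mathbf G=\cT$ and $\mathbf G\cdot R[u]=k+1$. Since $Z$ is quadratic,
\[
\bL z=\mathbf G\cdot\big(R[\underline u]-R[u]\big)+G\cdot Z(dz).
\]
The concavity and homogeneity of $F_k^{1/(k+1)}$, together with \eqref{sub}, give $\mathbf G\cdot(R[\underline u]-\frac{c_0}2I)\ge k+1$. By \eqref{GZ},
\[
\bL b=e^{\beta z}\big(\bL z+\beta Q(Dz)\big)\ge\tfrac{c_0}2e^{\beta z}\cT.\qedhere
\]
\end{proof}

\begin{thm}\label{bdry}
On $M\times\{0,1\}$ we have $u_{tt}+|\nabla u_t|+|\nabla^2u|\le C$.
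\end{thm}

\begin{proof}
Lemma \ref{alg} gives $\cT\ge c\psi^{-1/(k+1)}$. By \eqref{first}, \eqref{psi} and Theorem \ref{grad}, we get $|\bL\nabla z|\le C\cT$. Hence $\bL|\nabla z|\ge-C\cT$ wherever $\nabla z\ne0$.

For $K$ large, Lemma \ref{barrier} shows that $|\nabla z|+Kb$ has no positive interior maximum. This function vanishes at $t=0,1$. So $|\nabla z|\le Ct(1-t)$, which bounds $|\nabla u_t|$ on the boundary. There $\nabla^2u$ is prescribed and $\sigma_k(W)\ge c$, so \eqref{eq} bounds $u_{tt}$.
\end{proof}

\section{Global second order estimate}

\begin{thm}\label{utt}
We have $u_{tt}\le C$ on $M\times[0,1]$.
\end{thm}

\begin{proof}
Let $f=\psi^{1/k}$, which is $h$ or $h^2$. Differentiating the equation twice in $t$ gives
\[
\bL u_{tt}=k\frac{f_{tt}}f-k\frac{f_t^2}{f^2}+\cC(R_t)+2G\cdot Z(du_t).
\]
For $P=R_t$, the once differentiated equation reads $G^{ij}p_{ij}=kf_t/f-u_{ttt}/u_{tt}$. So \eqref{conc} and \eqref{GZ} yield
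\[
\bL u_{tt}\ge k\frac{f_{tt}}f-2\frac{f_t}f\frac{u_{ttt}}{u_{tt}}-2\beta Q(Du_t).
\]
Also $\bL(u_t^2)\ge2Q(Du_t)-C/f$.

Suppose that $u_{tt}+\beta u_t^2+b$ has an interior maximum at which $u_{tt}\ge1$. There $u_{ttt}=-2\beta u_tu_{tt}-b_t$, so $|u_{ttt}|\le Cu_{tt}$. By Lemmas \ref{barrier} and \ref{alg},
\[
0\ge c\cG-C/f\ge\big(c\,u_{tt}^{1/k}-C\big)/f .
\]
Thus $u_{tt}\le C$ at that point. Theorem \ref{bdry} covers a maximum on the boundary.
\end{proof}

\begin{thm}\label{hess}
We have $|\nabla^2u|+|\nabla u_t|\le C$ on $M\times[0,1]$.
\end{thm}

\begin{proof}
Since $\sigma_1(B)>0$, we have $\Delta u\ge-C$ and $|\nabla u_t|^2\le u_{tt}\sigma_1(W)$. It therefore suffices to bound the largest eigenvalue $\lambda_{\max}$ of $\nabla^2u$ from above. Set
\[
v=u-tu_t,\qquad\Phi=\epsilon\big(|\nabla u|^2+t^2\big)-Nv,\qquad\epsilon=\frac1{8(1+\sup|\nabla u|^2)},
\]
where $N\ge1$ will be fixed at the end. Constants $C,C_0,C_1,C_2$ are independent of $N$, while $C_N$ may depend on it.

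Assume that $\lambda_{\max}e^\Phi$ attains its maximum at an interior point $(x_0,t_0)$. Let $\Lambda=\lambda_{\max}(x_0,t_0)$, and let $\xi$ be a unit eigenvector for $\Lambda$. We shall reach a contradiction if $\Lambda$ is large in terms of $N$. All computations take place at $(x_0,t_0)$, in a frame in which $B$ is diagonal. At this point,
\begin{equation}\label{size}
|\nabla^2u|+u_{tt}|a|^2+|\nabla u_t|^2\le C\Lambda .
\end{equation}

\emph{Step 1: the maximum principle.}
Let $\Theta=\Lambda e^{\Phi(x_0,t_0)-\Phi}$. The tensor $Y=\Theta g-\nabla^2u$ is nonnegative everywhere. At the point, $Y\xi=0$ and $Y\le C_0\Lambda g$. Evaluate $Y$ on $\xi+\tau\eta$, parallel transported along the geodesic with parameter $\tau$ and initial velocity $V$. The result is minimal at $\tau=0$. Hence $(D_VY)(\xi,\xi)=0$ and
\[
(D^2_{VV}Y)(\xi,\xi)+4(D_VY)(\xi,\eta)+2Y(\eta,\eta)\ge0 .
\]
The choice $\eta=-(D_VY)\xi/(C_0\Lambda)$ gives $(D_{VV}^2Y)(\xi,\xi)\ge2|(D_VY)\xi|^2/(C_0\Lambda)$. Put $\omega_i=(D_{X_i}Y)\xi$, which is orthogonal to $\xi$. Since $\bL\Theta=\Lambda(Q(D\Phi)-\bL\Phi)$, we obtain
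\begin{equation}\label{h1}
Q(D\Phi)\ge\bL\Phi+\frac1\Lambda(\bL\nabla^2u)(\xi,\xi)+\frac2{C_0\Lambda^2}\sum_iG_i|\omega_i|^2 .
\end{equation}

Let $P=\nabla_\xi R$. Differentiating the equation twice in the direction $\xi$ gives
\[
(\bL\nabla^2u)(\xi,\xi)=(\ln\psi)_{\xi\xi}+\cC(P)+2\Lambda^2G\cdot Z(\xi)+E .
\]
The term $E$ comes from $\nabla^2A$ and from commuting derivatives. The commutation for the entries $u_{ti}$ contributes at most $C\cG|a||\nabla u_t|=C\cG u_{tt}|a|^2$, and the rest is at most $C\cG(1+|\nabla^2u|)$. Thus $|E|\le C\cG\Lambda$ by \eqref{size}.

Next, because $X_iu_t=0$, we have $\bL(tu_t)=t\psi_t/\psi+2$, and
\[
v_t=-tu_{tt},\qquad X_iv=u_i,\qquad|\nabla v|^2\le C\Lambda .
\]
By \eqref{first}, \eqref{psi} and \eqref{GZ}, $\bL(-v)\ge c_0\cG-C(h^{-1}+\gamma\cG)$. Define
\[
J=Q(dt)+\sum_lQ(Du_l),\qquad\mathcal E=\frac{\cC(P)}\Lambda+\frac2{C_0\Lambda^2}\sum_iG_i|\omega_i|^2\ge0 .
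\]
Then $\bL(|\nabla u|^2+t^2)\ge2J-C\cG-C/h$, and \eqref{h1} becomes
\begin{equation}\label{h2}
Q(D\Phi)\ge2\epsilon J+(c_0N-C_1)\cG+\mathcal E-C_N\big(h^{-1}+\gamma\cG\Lambda\big).
\end{equation}
On the other hand, the choice of $\epsilon$ gives $2Q\big(\epsilon D(|\nabla u|^2+t^2)\big)\le\epsilon J$. Recall that $u_{tt}\le C\le C'/h$. For any set of indices $I_1$ it follows that
\begin{equation}\label{h3}
Q(D\Phi)\le\sum_{i\in I_1}G_i(X_i\Phi)^2+2N^2\sum_{i\notin I_1}G_iu_i^2+\epsilon J+C_N\big(h^{-1}+\gamma\cG\Lambda\big).
\end{equation}

\emph{Step 2: absorbing the errors.}
We have $\Lambda\xi_i=\sum_l\xi_lX_iu_l+a_i\langle\nabla u_t,\xi\rangle$. With \eqref{size}, this gives
\begin{equation}\label{h4}
\Lambda\sum_iG_i\xi_i^2\le CJ .
\end{equation}
We claim that
\begin{equation}\label{h5}
h^{-1}+\gamma\cG\Lambda\le C\Lambda^{-1/m}(J+\cG).
\end{equation}
For the second term, use $J\ge\gamma\cG\Lambda^2$. For the first, suppose that $k\ge2$. Then $\sigma_1(W)\ge|W|\ge\Lambda-C$, and Lemma \ref{alg} gives $(J+\cG)^k\ge c\Lambda/\psi$. If $k=1$, then $G_i=u_{tt}/\psi$ for all $i$. So \eqref{h4} and $J\ge1/u_{tt}$ give $J^2\ge c\Lambda/\psi$. This proves \eqref{h5}.

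For large $\Lambda$, we deduce from \eqref{h2}, \eqref{h3} and \eqref{h5} that
\begin{equation}\label{h6}
\sum_{i\in I_1}G_i(X_i\Phi)^2+2N^2\sum_{i\notin I_1}G_iu_i^2\ge\frac\epsilon2J+(c_0N-C_1-1)\cG+\mathcal E .
\end{equation}
Taking $I_1=\emptyset$ gives $J\le C_N\cG$. In particular $\gamma\Lambda^2\le C_N$, so $|W-\nabla^2u|\le C_N$. Since $X_iu_l=B_{il}-(W-\nabla^2u)_{il}$, we conclude, using also \eqref{h4}, that
\begin{equation}\label{h7}
\sum_iG_i\mu_i^2\le C_N\cG,\qquad\sum_iG_i\xi_i^2\le\frac{C_N}\Lambda\cG .
\end{equation}

\emph{Step 3: the third order terms.}
Let $\delta=\big(2N^2(1+\sup|\nabla u|^2)\big)^{-1}$, and set
\[
I_1=\{i:G_i\ge\delta\cG\},\qquad I_2=\{j:G_j<\delta\cG/10\},\qquad\zeta=\sum_{j\in I_2}\xi_je_j .
\]
Then $2N^2\sum_{i\notin I_1}G_iu_i^2\le\cG$. By \eqref{h7} there is $K=K(N)$ with $|\mu_i|\le K$ for $i\in I_1$, and
\[
1-|\zeta|^2=|\xi-\zeta|^2\le C_N/\Lambda .
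\]
For $i\in I_1$ and $j\in I_2$ we have $\kappa_{ij}(\mu_j-\mu_i)\ge\frac9{10}G_i$. Hence $\mu_j>\mu_i\ge-K$, and $\kappa_{ij}\ge\frac9{10}G_i/(\mu_j+K)$. Each such pair occurs twice in \eqref{conc}, so
\[
\cC(P)\ge\frac95\sum_{i\in I_1}G_i\bigg(\frac{p_i^2}{u_{tt}}+\sum_{j\in I_2}\frac{p_{ij}^2}{\mu_j+K}\bigg).
\]
Now $P(X_i,\zeta)=\langle a,\zeta\rangle p_i+\sum_{j\in I_2}\xi_jp_{ij}$, and
\[
u_{tt}\langle a,\zeta\rangle^2+\sum_{j\in I_2}(\mu_j+K)\xi_j^2=W(\zeta,\zeta)+K|\zeta|^2\le\Lambda+C_N .
\]
The Cauchy-Schwarz inequality therefore gives
\begin{equation}\label{h8}
\sum_{i\in I_1}G_iP(X_i,\zeta)^2\le\frac59(\Lambda+C_N)\,\cC(P).
\end{equation}

For $i\in I_1$ we have $e_i\perp\zeta$, so the term $\gamma(\Delta u)_\xi\,g$ does not contribute to $P(X_i,\zeta)$. Commuting derivatives and using the definition of $\omega_i$, we get
\[
P(X_i,\zeta)=(D_{X_i}\nabla^2u)(\xi,\zeta)+O(\Lambda)=-\Lambda|\zeta|^2X_i\Phi-\langle\omega_i,\zeta-\xi\rangle+O(\Lambda).
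\]
The constant in $O(\Lambda)$ is independent of $N$. Thus
\[
|\zeta|^4(X_i\Phi)^2\le\frac3{2\Lambda^2}P(X_i,\zeta)^2+\frac{C_N}{\Lambda^3}|\omega_i|^2+C .
\]
Since $\frac32\cdot\frac59<1$, it follows from \eqref{h8} that, for large $\Lambda$,
\[
\sum_{i\in I_1}G_i(X_i\Phi)^2\le\mathcal E+C_2\cG .
\]
Inserting this in \eqref{h6} gives $c_0N\le C_1+C_2+2$. We fix $N=1+(C_1+C_2+3)/c_0$, for which this is false. Hence $\Lambda\le C_N$. As $\Phi$ is bounded and $\nabla^2u$ is prescribed at $t=0,1$, the theorem follows.
\end{proof}

\section{Existence}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\tau\in[0,1]$, consider \eqref{eq}--\eqref{bc} with right hand side $(1-\tau)F_k(R[\underline u])+\tau\psi$. At $\tau=0$ it is solved by $\underline u$. At an admissible solution, $\bL$ is elliptic and has no zeroth order term. So the set of $\tau$ for which a smooth admissible solution exists is open.

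By Sections 2--5, the solutions are bounded in $C^2$. The right hand sides have a positive lower bound, so $R[u]$ stays in a compact subset of $\cS$. The equation is thus uniformly elliptic, and $\ln F_k(R[u])$ is concave in $D^2u$. The global $C^{2,\alpha}$ estimates of Evans and Krylov \cite{Ev,Kr} and Schauder theory show that the set is closed.

This proves existence. The estimate is Proposition \ref{C0} combined with Theorems \ref{grad}, \ref{utt} and \ref{hess}. In case (ii) we have $\beta=1$ for all $\gamma$, and $c_0$ can be fixed for small $\gamma$, which gives the uniformity as $\gamma\to0^+$. Uniqueness follows from Theorem \ref{uniq} below.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Choose smooth $h_\epsilon>0$, bounded in $C^2$, that converge uniformly to $\psi^{1/m}$. In case (1), let $u^\epsilon$ solve the problem with right hand side $h_\epsilon^m$. These solutions are bounded in $C^2$. In case (2), also replace $\gamma$ by $\gamma+\epsilon$, as in \cite{HSX}. For small $\epsilon$ the data remain admissible, and Proposition \ref{C0} and Theorem \ref{grad} bound $u^\epsilon$ in $C^1$.

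In both cases a subsequence converges uniformly. The conditions in Definition \ref{visc} are closed, so the limit is a viscosity solution, and it has the stated regularity. It is unique by Theorem \ref{uniq}.

A $C^{1,1}$ viscosity solution satisfies $R[u]\in\Sb$ and \eqref{eq} at each point of twice differentiability. Conversely, a $C^{1,1}$ function that satisfies these two conditions almost everywhere is a viscosity solution, by Bony's maximum principle \cite{Lions}.
\end{proof}

\section{Uniqueness}

We perturb a solution to a strict subsolution by an exponential change of the unknown. Perturbations of this kind were used by Li, Nguyen and Wang \cite{LNW}.

\begin{thm}\label{uniq}
Suppose that $r\ge0$ or \eqref{cond} holds, and let $\psi\ge0$ be continuous. If $u$ and $w$ are viscosity solutions of \eqref{eq}--\eqref{bc} and one of them is Lipschitz, then $u=w$.
\end{thm}

\begin{proof}
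By symmetry it suffices to prove $u\le w$. By hypothesis there is $\kappa>0$ such that
\begin{equation}\label{u1}
Z(p)+\kappa\big(\tfrac12p\otimes p+\gamma|p|^2g\big)\in\Gb\quad\text{for all }p .
\end{equation}
For small $\theta>0$, put
\[
U=u+\theta\big(e^{-\kappa u}+Kt^2\big),\qquad\vartheta=\theta\kappa e^{-\kappa u}\in(0,1).
\]
If $\varphi$ touches $U$ from above, then locally $\varphi=\tilde\varphi+\theta(e^{-\kappa\tilde\varphi}+Kt^2)$, where $\tilde\varphi$ touches $u$ from above. At the touching point,
\begin{align*}
R[\varphi]={}&(1-\vartheta)R[\tilde\varphi]+2\theta K\,dt\otimes dt\\
&+\vartheta\big(\kappa D\tilde\varphi\otimes D\tilde\varphi+\kappa\gamma|\nabla\tilde\varphi|^2g+(1-\vartheta)Z(d\tilde\varphi)+A\big).
\end{align*}
By Proposition \ref{C0}, $|\tilde\varphi_t|\le C$. Hence $D\tilde\varphi\otimes D\tilde\varphi\ge\frac12d\tilde\varphi\otimes d\tilde\varphi-C^2dt\otimes dt$.

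Choose $c,K'>0$ so that $R_0=\operatorname{diag}(K',A)-cI$ lies in $\cS$ and $F_k(R_0)^{1/(k+1)}\ge1+\sup\psi^{1/(k+1)}$. If $K$ is large, independently of $\theta$, then \eqref{u1} gives
\[
R[\varphi]-c\vartheta I\in(1-\vartheta)R[\tilde\varphi]+\vartheta R_0+\Sb .
\]
By superadditivity there is $\eta=\eta(\theta)>0$ such that every such $\varphi$ satisfies
\begin{equation}\label{u2}
R[\varphi]-\eta I\in\Sb,\qquad F_k\big(R[\varphi]-\eta I\big)^{\frac1{k+1}}\ge\psi^{\frac1{k+1}}+\eta .
\end{equation}

Suppose that $U-w$ has an interior maximum at $z_0$. In local coordinates, maximize
\[
U(z)-w(z')-\tfrac\alpha2|z-z'|^2-|z-z_0|^4 .
\]
As $\alpha\to\infty$, the maximum points satisfy $z,z'\to z_0$ and $\alpha|z-z'|^2\to0$. Moreover $\alpha|z-z'|$ is bounded, because $U$ or $w$ is Lipschitz. By \cite[Theorem 3.2]{CIL}, there are a limiting superjet of $U$ at $z$ and a limiting subjet of $w$ at $z'$ with the following properties. Their gradients are $\alpha(z-z')+o(1)$, and their Hessians $H,H'$ satisfy
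\[
H(e,e)-H'(e',e')\le3\alpha|e-e'|^2+o(1)|e|^2\quad\text{for all }e,e'.
\]
Apply this with $e,e'$ having the same components in a smooth orthonormal frame $\partial_t,e_1,\dots,e_n$ at $z$ and $z'$. The lower order terms of $R$ are continuous in the point and the gradient, and $\gamma\ge0$. So the matrices $R,R'$ of the two jets satisfy $R'\ge R-o(1)I$.

By \eqref{u2}, for large $\alpha$ we get $R'\in\cS$ and $F_k(R')>\psi(z')$. This contradicts the supersolution property of $w$. Hence $U-w$ is maximal on the boundary, where it is $O(\theta)$. Letting $\theta\to0$ gives $u\le w$.
\end{proof}

\section{Nonexistence}

In this section $\gamma=0$. We begin with the minimum principle.

\begin{prop}\label{kis}
Let $u$ be a viscosity subsolution of \eqref{eq} that belongs to $C^1(M\times(0,1))$, and let $w(x)=\min_{0\le t\le1}u(x,t)$. If $\varphi$ is $C^2$ and $w-\varphi$ has a local maximum at $x_0$, then $W[\varphi](x_0)\in\Gb$.
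\end{prop}

\begin{proof}
Suppose not. We may assume that the maximum is strict. By separation, there is a positive definite matrix $T$ with $T\cdot Y\ge0$ for all $Y\in\Gb$ and $T\cdot W[\varphi](x_0)<0$. Extend $T$ with constant components in a local orthonormal frame. On a small ball $\mathcal B$ about $x_0$ we have $T\cdot W[\varphi]\le-c<0$.

For constants $a\in\mathbb R^n$ and $\eta>0$, let $X_i=e_i-a_i\partial_t$ and
\[
L_{a,\eta}v=T^{ij}D^2v(X_i,X_j)+\eta v_{tt}.
\]
If $R\in\cS$, the matrix $R(X_i,X_j)$ dominates the Schur complement of the $tt$ entry of $R$. By Proposition \ref{cone} and continuity, it lies in $\Gb$ for all $R\in\Sb$. Since $u$ is $C^1$, it is therefore a viscosity subsolution of the \emph{linear} equation
\begin{equation}\label{k1}
L_{a,\eta}u\ge T\cdot\big(Z(du)-A\big)\quad\text{in }\mathcal B\times(0,1),
\end{equation}
whose right hand side is regarded as a given continuous function.

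For a uniformly elliptic linear equation with smooth coefficients and continuous right hand side, a continuous function is a viscosity subsolution if and only if it is a distributional subsolution \cite{Ishii}. The coefficients of $L_{a,\eta}$ do not depend on $t$. Denoting mollification in $t$ by a superscript $\epsilon$, we obtain in the viscosity sense
\begin{equation}\label{k2}
L_{a,\eta}u^\epsilon\ge T\cdot\big(Z(du)^\epsilon-A\big).
\end{equation}
Letting $\eta\to\infty$ shows that $u^\epsilon_{tt}\ge0$.

For small $\kappa$ and $\epsilon<\kappa/2$, set
\[
U=u^\epsilon+\frac\kappa{(t-\kappa)(1-\kappa-t)},\qquad\tilde w(x)=\min_{\kappa<t<1-\kappa}U(x,t).
\]
Then $U$ also satisfies \eqref{k2}. Furthermore $U_t\in C^1$ and $U_{tt}>0$. So the minimizer $t(x)$ is unique, and it is $C^1$ by the implicit function theorem. As $\kappa\to0$, we have $\tilde w\to w$ uniformly in $x$ and $\epsilon$. Fix $\kappa$ so small that $\tilde w-\varphi$ has a local maximum at some $x_1\in\mathcal B$ for every $\epsilon<\kappa/2$.

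Let $t_1=t(x_1)$ and $a=-\nabla t(x_1)$. Taylor's formula in $t$ about $t(x)$ gives, in normal coordinates at $x_1$,
\begin{align*}
U(x,t)\le{}&U(x_1,t_1)+\varphi(x)-\varphi(x_1)+\tfrac12U_{tt}(x_1,t_1)\big(t-t_1+\langle a,x-x_1\rangle\big)^2\\
&+o\big(|x-x_1|^2+|t-t_1|^2\big).
\end{align*}
In particular $du^\epsilon(x_1,t_1)=d\varphi(x_1)$. Use \eqref{k2} with this $a$, and let $\eta\to0$. The Hessian of the square vanishes on the vectors $X_i$, so at $(x_1,t_1)$,
\[
-c\ge T\cdot W[\varphi]\ge T\cdot\big(Z(du)^\epsilon-Z(du^\epsilon)\big).
\]
As $\epsilon\to0$ the right hand side tends to zero, because $du$ is uniformly continuous on $M\times[\kappa/2,1-\kappa/2]$. This is a contradiction.
\end{proof}

From now on we assume that \eqref{cond} fails. That is, $2sk>rn$, or else $k\ge2$ and $r<0$.

\begin{lemma}\label{matrix}
There exist a symmetric matrix $H$ and $K>0$ such that
\[
H\notin\Gb,\qquad H-Z(e_n)\in\Gamma_k,\qquad H+Ke_n\otimes e_n\in\Gamma_k .
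\]
\end{lemma}

\begin{proof}
For $\mu>0$ and $y\in\mathbb R^{n-1}$, let $H(\mu,\nu)=\left(\begin{smallmatrix}\mu I_{n-1}&y\\y^T&\nu\end{smallmatrix}\right)$. Then
\[
\sigma_k\big(H(\mu,\nu)\big)=\binom{n-1}{k-1}\mu^{k-1}\big(\nu-\nu_*(\mu)\big),\qquad\nu_*(\mu)=-\frac{n-k}k\mu+\frac{k-1}{n-1}\frac{|y|^2}\mu .
\]
The matrix is positive definite for large $\nu$, and $\Gamma_k$ is a component of $\{\sigma_k>0\}$. So $H(\mu,\nu)\in\Gamma_k$ if $\nu>\nu_*(\mu)$, while $H(\mu,\nu)\notin\Gb$ if $\nu<\nu_*(\mu)$.

Fix $\mu>0$ with $\mu'=\mu-r/2>0$. Since $H(\mu,\nu)-Z(e_n)=H(\mu',\nu+s-r/2)$, it suffices to find $\nu$ with
\[
\nu_*(\mu')+\frac r2-s<\nu<\nu_*(\mu),
\]
and then to take $K$ large. The upper bound minus the lower bound equals
\[
s-\frac{rn}{2k}-\frac{(k-1)\,r\,|y|^2}{2(n-1)\mu\mu'} .
\]
This is positive for $y=0$ if $2sk>rn$, and for large $|y|$ if $k\ge2$ and $r<0$.
\end{proof}

\begin{lemma}\label{functions}
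Let $x_0\in M$. There are $\phi,f\in C^\infty(M)$, arbitrarily small in $C^1$, such that $f(x_0)=0$, $W[\phi](x_0)\notin\Gb$, and
\[
W_\theta:=\nabla^2\phi+\theta\nabla^2f+K(1-\theta^2)\,df\otimes df-Z(d\phi+\theta\,df)+A\in\Gamma_k
\]
on $M$ for all $\theta\in[-1,1]$.
\end{lemma}

\begin{proof}
Take $f_*\in C^\infty(M)$ with $f_*(x_0)=0$, $df_*(x_0)=e_n$ and $\nabla^2f_*(x_0)=0$. Let $f=\delta f_*$, and let $W^0_\theta$ denote $W_\theta$ with $\phi=0$. Since $A\in\Gamma_k$, we can fix a small $\delta>0$ such that $W_\theta^0\in\Gamma_k$ on $M$ for all $\theta\in[-1,1]$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In normal coordinates at $x_0$, and for large $L$, set
\[
\chi_L=\chi\Big(\frac{-\ln|x|}L\Big),\qquad\phi=\frac12\chi_L\,\big(\delta^2H-A(x_0)\big)_{ij}x^ix^j .
\]
Then $\phi$ is smooth and supported in $\{|x|\le e^{-L}\}$, and $W[\phi](x_0)=\delta^2H\notin\Gb$. We have $|\nabla^j\chi_L|\le C/(L|x|^j)$ for $j=1,2$. So as $L\to\infty$, $\phi\to0$ in $C^1$ and $\nabla^2\phi=\chi_L(\delta^2H-A(x_0))+o(1)$. On the support of $\phi$, uniformly in $\theta$,
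\begin{align*}
W_\theta={}&(1-\chi_L)W_\theta^0(x_0)\\
&+\chi_L\delta^2\Big(\theta^2\big(H-Z(e_n)\big)+(1-\theta^2)\big(H+Ke_n\otimes e_n\big)\Big)+o(1).
\end{align*}
By Lemma \ref{matrix} and convexity, the main term lies in a compact subset of $\Gamma_k$ that does not depend on $L$. Off the support of $\phi$ we have $W_\theta=W_\theta^0$. So any large $L$ will do.
\end{proof}

Note that $W[\phi\pm f]=W_{\pm1}$. Thus $\phi+f$ and $\phi-f$ are admissible, while their midpoint $\phi$ is not. On the other hand, under \eqref{cond} with $\gamma=0$, the identity
\[
W[(1-\theta)v_0+\theta v_1]=(1-\theta)W[v_0]+\theta W[v_1]+\theta(1-\theta)Z(dv_1-dv_0)
\]
shows that the admissible functions form a convex set. This justifies the remark after Theorem \ref{T2}.

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\phi$ and $f$ from Lemma \ref{functions}. Since $W[\phi](x_0)\notin\Gb$, we can choose a small geodesic ball $\mathcal B$ of radius $\rho$ about $x_0$, then a small $c\in(0,1)$, and then a small $\tau\in(0,1)$, such that
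\[
\zeta=c(f^2-\tau^2)+\frac{2\tau}{\rho^2}\operatorname{dist}(\cdot,x_0)^2
\]
satisfies
\begin{equation}\label{n1}
W[\phi+\zeta]\notin\Gb\quad\text{at every point of }\mathcal B .
\end{equation}
Choose $\Lambda\ge K$ with $\Lambda^{-1}\ln2\le c\tau^2/2$, and let $\ell(y)=\Lambda^{-1}\ln(2\cosh\Lambda y)$. Then
\[
|y|\le\ell(y)\le|y|+\tfrac12c\tau^2,\qquad|\ell'|<1,\qquad\ell''=\Lambda(1-\ell'^2).
\]
Define
\[
u_0=\phi+\ell(f-\tau),\qquad u_1=\phi+\ell(f+\tau),\qquad\epsilon_0=c\tau^2\min_{M,\pm}\sigma_k\big(W[\phi\pm f]\big).
\]
With $\theta=\ell'(f\mp\tau)$, we have
\[
W[u_j]=W_\theta+(\Lambda-K)(1-\theta^2)\,df\otimes df\in\Gamma_k .
\]
So $u_0$ and $u_1$ are smooth and admissible. They are as small in $C^1$ as we wish.

Let $0\le\psi\le\epsilon_0$, and suppose that $u$ is a viscosity solution that belongs to $C^1(M\times(0,1))$. The functions
\[
V_\pm=\phi\pm\big(f+\tau(2t-1)\big)+c\tau^2t(t-1)
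\]
are admissible, with $F_k(R[V_\pm])=2c\tau^2\sigma_k(W[\phi\pm f])>\epsilon_0$. They lie below $u$ at $t=0,1$. By \eqref{comp},
\[
u\ge\tfrac12(V_++V_-)\ge\phi-\tfrac14c\tau^2 .
\]
Also $w=\min_tu$ is at most $\min\{u_0,u_1\}$. Therefore
\begin{equation}\label{n2}
-\tfrac14c\tau^2\le w-\phi\le\big||f|-\tau\big|+\tfrac12c\tau^2\quad\text{on }M .
\end{equation}

Let $\Omega=\mathcal B\cap\{|f|<\tau\}$, an open set containing $x_0$. At points of $\partial\Omega$ where $|f|=\tau$ we have $\zeta\ge0$. At the other points of $\partial\Omega$, which lie on $\partial\mathcal B$, we have $\zeta\ge2\tau-c\tau^2\ge\tau$. In both cases \eqref{n2} gives
\[
w-\phi-\zeta\le\tfrac12c\tau^2\quad\text{on }\partial\Omega .
\]
But $\zeta(x_0)=-c\tau^2$, so \eqref{n2} also gives $(w-\phi-\zeta)(x_0)\ge\frac34c\tau^2$. Hence $w-(\phi+\zeta)$ has a local maximum inside $\Omega$. By Proposition \ref{kis}, $W[\phi+\zeta]\in\Gb$ at that point. This contradicts \eqref{n1}.
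\end{proof}

\end{document}
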